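\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof that ${(\omega,<)}$ has a relation of\\ intermediate degree spectrum on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\DgSp}{DgSp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
The degree spectrum of a relation on ${(\omega,<)}$ records the Turing degrees that the relation takes in the computable copies of this order. Damaj and Harrison-Trainor found a computable function whose degree spectrum, relative to every oracle, lies strictly between the c.e.\ degrees and the $\Delta^0_2$ degrees. They obtain a degree outside the spectrum by a priority construction, verified through an analysis of coding sequences. We give a short, self-contained proof of their theorem for the same function. The main point is that the missing degree does not have to be built for the purpose: every $1$-generic degree is missing.
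\end{abstract}

\section{Introduction}

Suppose that we are given a computable structure together with a relation $R$ which is not part of its signature. Two computable copies of the structure can disagree about how hard $R$ is to compute. For example, the successor relation is computable in the standard copy of ${(\omega,<)}$, while in another computable copy it computes the halting problem. The degree spectrum lists all of the possibilities.

\begin{definition}
Let $R$ be a relation on ${(\omega,<)}$. For a copy $\cA$ of ${(\omega,<)}$, let $R^{\cA}$ be the image of $R$ under the unique isomorphism onto $\cA$. The \textit{degree spectrum} of $R$ is
\[ \DgSp(R) = \{ \deg_T(R^{\cA}) : \text{$\cA$ is a computable copy of ${(\omega,<)}$} \}. \]
\end{definition}

For computable $R$ the spectrum consists of $\Delta^0_2$ degrees. Building on work of Downey, Khoussainov, Miller, and Yu \cite{DKMY}, Wright \cite{Wright} proved that it contains every c.e.\ degree unless it is $\{\mathbf{0}\}$. The successor relation realizes exactly the c.e.\ degrees, the set of even numbers realizes all of the $\Delta^0_2$ degrees, and Wright asked whether anything lies in between. Bazhenov, Kaloci\'nski, and Wroc{\l}awski \cite{BKW} built such a relation by diagonalization, but it does not remain intermediate under relativization. Harrison-Trainor \cite{HT} had asked for a relation which is intermediate \textit{on a cone}, that is, relative to all sufficiently powerful oracles. Damaj and Harrison-Trainor \cite[Theorem 3.7]{DHT} found one, and it works for every oracle. Our purpose is to give a simpler proof of their result.

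\begin{maintheorem}[Damaj and Harrison-Trainor]
There is a computable block function $f$ on ${(\omega,<)}$ whose degree spectrum, relative to every oracle, strictly contains the c.e.\ degrees and is strictly contained in the $\Delta^0_2$ degrees.
\end{maintheorem}

We keep their example. In cycle notation it is the permutation
\[ f = (0)\,(1)\,(2\;3)\,(4)\,(5\;6\;7)\,(8\;9)\,(10\;11\;12\;13)\,(14)\cdots, \]
whose cycle lengths are obtained by interleaving $1,2,3,4,\ldots$ with $1,\ 1,2,\ 1,2,3,\ \ldots$. The cycles are called blocks. We use two features of $f$, both pointed out in \cite{DHT}: each size of block recurs infinitely often, and the sizes of two consecutive blocks determine where they are.

In \cite{DHT}, the c.e.\ degrees are supplied by Wright's theorem, and a non-c.e.\ degree by a freeness criterion from \cite{HT}. The hard part is to omit a $\Delta^0_2$ degree. This is done there by a priority construction against all computable copies. To see that each requirement acts finitely often, one extracts an infinite weak coding sequence from a requirement that does not, converts it into a strong coding sequence, and then bounds the length of the coding sequences of $f$.

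We replace that part with the following observation, which appears to be new. In a computable copy $\cA$, the blocks can be listed from $f^{\cA}$, each block is an interval, and being an interval is a co-c.e.\ property. If a $1$-generic set computes $f^{\cA}$, it follows that some \textit{c.e.}\ family of intervals includes all of the blocks. Any such family forces $f^{\cA}$ to have c.e.\ degree. Since no $1$-generic set has c.e.\ degree, no $1$-generic degree is in the spectrum. This argument never approximates $f^{\cA}$ or follows a copy through stages.

For the other half we code an arbitrary d.c.e.\ set directly, using two points for each bit. Apart from this we need only the basic properties of $1$-generic sets and Cooper's theorem that some d.c.e.\ degree is not c.e. We include their short classical proofs, so that no result from the works above is assumed.

\section{Preliminaries}

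\subsection{Degree spectra on a cone}

The degree spectrum of $R$ \textit{relative to} an oracle $X$ is
\[ \DgSp^X(R) = \{ \deg_T(R^{\cA} \oplus X) : \text{$\cA$ is an $X$-computable copy of ${(\omega,<)}$} \}. \]
The c.e.\ degrees relative to $X$ are the degrees of the sets $Y \oplus X$ with $Y$ c.e.\ in $X$, and the $\Delta^0_2$ degrees relative to $X$ are those with $Y \leq_T X'$. A statement holds \textit{on a cone} if it holds relative to all $X$ above some fixed degree, called the base. Thus Theorem \ref{thm:main} gives an intermediate spectrum on the cone with base $\mathbf{0}$.

Fix an arbitrary $X$ for the rest of the paper. Every algorithm will have access to $X$, and we leave it out of the notation. So ``computable'' and ``c.e.''\ are understood relative to $X$, also inside the definitions below, $Y \leq_T Z$ stands for $Y \leq_T Z \oplus X$, and $\varnothing'$ stands for $X'$. The only exception is the function of Theorem \ref{thm:main}, which is computable outright and does not depend on $X$.

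\subsection{Generic sets and d.c.e.\ sets}

A set $G$ is \textit{$1$-generic} if, for every c.e.\ set $V$ of binary strings, some initial segment of $G$ either lies in $V$ or has no extension in $V$. The next lemma is standard; see Jockusch \cite{Jockusch} for the basic theory. Part (2) is the usual argument for part (3), stated in the form that we need.

\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item There is a $1$-generic set $G \leq_T \varnothing'$.
\item Let $G$ be $1$-generic. If $B$ is c.e.\ in $G$, $C$ is co-c.e., and $B \subseteq C$, then there is a c.e.\ set $E$ with $B \subseteq E \subseteq C$.
\item No $1$-generic set has c.e.\ degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma_0$ be empty. Given $\sigma_e$, ask $\varnothing'$ whether $\sigma_e0$ has an extension in the $e$th c.e.\ set of strings. Let $\sigma_{e+1}$ be the first such extension found if there is one, and $\sigma_e0$ otherwise. Take $G = \bigcup_e \sigma_e$.

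(2) Write $B = \{ n : \Phi^G(n){\downarrow} \}$. The strings $\tau$ such that $\Phi^\tau(n){\downarrow}$ for some $n \notin C$ form a c.e.\ set $V$. As $B \subseteq C$, no initial segment of $G$ is in $V$. So some initial segment $\sigma$ of $G$ has no extension in $V$, and we can take $E = \{ n : \Phi^\tau(n){\downarrow} \text{ for some } \tau \succeq \sigma \}$.

(3) Suppose that $G$ is $1$-generic and $G \equiv_T W$ with $W$ c.e. By (2) with $B = C = \omega \setminus W$, the complement of $W$ is c.e., so $G$ is computable. Then the strings which are not initial segments of $G$ form a c.e.\ set. It contains an extension of every string but no initial segment of $G$, a contradiction.
\end{proof}

A set $D$ is \textit{d.c.e.}\ if it has a computable approximation $(D_s)_{s \in \omega}$, with $D_0 = \varnothing$, in which each number enters at most once and leaves at most once. Every c.e.\ set is d.c.e.

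\begin{theorem}[Cooper \cite{Cooper}]\label{thm:cooper}
There is a d.c.e.\ set $D$ which does not have c.e.\ degree.
\end{theorem}

\begin{proof}
List the triples $(W,\Phi,\Psi)$ consisting of a c.e.\ set and two Turing functionals. Each triple has the following strategy to make one of the equations $D = \Phi^W$ and $W = \Psi^D$ fail.
\begin{enumerate}
\item Choose a witness $x$ larger than all witnesses and uses seen so far.
\item Wait for a stage $s$ at which we see, for some $u$, that $\Phi^{W_s \res u}(x) = 0$ and $\Psi^{D_s} \res u = W_s \res u$. Put $x$ into $D$.
\item Wait for a stage $t > s$ with $W_t \res u \neq W_s \res u$. Remove $x$ from $D$ and stop.
\end{enumerate}
At each stage, the first strategy on the list which is ready to take a step does so, and all later strategies abandon their witnesses and return to (1). No number is chosen twice, so $D$ is d.c.e. By induction, each strategy takes only finitely many steps.

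Consider the last run of a strategy. If it waits forever at (2), then $D(x) = 0$, and one of the equations fails, since together they would end the wait. If it waits forever at (3), then $\Phi^W(x) = 0 \neq D(x)$. If it completes (3), then $D$ differs from $D_s$ only at witnesses chosen after stage $s$, and these exceed the uses in (2). Hence $\Psi^D \res u = W_s \res u \neq W \res u$.
\end{proof}

\subsection{Notation and Definitions}

\begin{definition}
Let $w = (w_0,w_1,\ldots)$ be a computable sequence of positive integers. Cut ${(\omega,<)}$ into consecutive intervals of sizes $w_0,w_1,\ldots$, called \textit{blocks}. The function $f_w$ sends the last element of each block to the first element of that block, and every other number to its successor.
\end{definition}

Each $f_w$ is a \textit{block function} in the sense of \cite{BKW}: every number lies in a finite interval closed under images and preimages.

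Let $f = f_w$ and let $\cA$ be a computable copy of ${(\omega,<)}$, whose domain we may take to be $\omega$. Write $\pi(a)$ for the number of predecessors of $a$ in $\cA$. Then $\pi$ is the isomorphism $\cA \to {(\omega,<)}$, and $f^{\cA} = \pi^{-1} \circ f \circ \pi \leq_T \pi$. Moreover $\pi$ has c.e.\ degree, being Turing equivalent to the c.e.\ set $\{ (a,n) : \pi(a) \geq n \}$. In particular, $f^{\cA} \leq_T \varnothing'$.

We identify finite sets with their canonical indices. An \textit{interval} of $\cA$ is a nonempty finite set $I$ such that no element outside $I$ lies between two elements of $I$ in $\cA$. The set of intervals is co-c.e. The \textit{blocks} of $\cA$ are the orbits of $f^{\cA}$; they are intervals, of sizes $w_0,w_1,\ldots$ from left to right. From $f^{\cA}$ we can compute the block of any element, by iteration. Conversely, any oracle which enumerates the blocks computes $f^{\cA}$, since the order on each block is computable.

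\section{Intermediate Degree Spectrum}

We give one condition on $w$ which puts every d.c.e.\ degree into the spectrum of $f_w$, and another which keeps every $1$-generic degree out. We then check that the example satisfies both.

\subsection{Containing all d.c.e.\ degrees}

We code whether $e \in D$ by the size of the block of a point $x_e$, which changes as follows:
\[ \{x_e\} \quad\xrightarrow{\ e \text{ enters } D\ }\quad \{x_e,y_e\} \quad\xrightarrow{\ e \text{ leaves } D\ }\quad \{x_e\}\ \{y_e\}. \]
Growing a block and then splitting it is the move used in Section 4 of \cite{DHT}, where the d.c.e.\ degrees are obtained from a general theorem on coding trees. The padding below is the ``pushing to the right'' of \cite{BKW}, which is based on ideas of Wright \cite{Wright}.

\begin{theorem}\label{thm:dce}
Suppose that every positive integer occurs infinitely often in $w$. Then the degree spectrum of $f = f_w$ contains every d.c.e.\ degree.
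\end{theorem}

\begin{proof}
Let $D$ be d.c.e. By delaying its approximation, we may assume that $e \in D_{s+1}$ implies $e < s$.

\medskip
\noindent\textbf{Construction}: We build finite linear orders $\varnothing = \cA_0 \subseteq \cA_1 \subseteq \cdots$, always taking the least unused number as the next new element. Each $\cA_s$ is divided into intervals called \textit{cells}, whose sizes from left to right form an initial segment of $w$. At stage $s+1$ we do three things.
\begin{enumerate}
\item For each $e \in D_{s+1} \setminus D_s$, insert a new element $y_e$ immediately after $x_e$ and enlarge the cell $\{x_e\}$ to $\{x_e,y_e\}$. For each $e \in D_s \setminus D_{s+1}$, split the cell $\{x_e,y_e\}$ into $\{x_e\}$ and $\{y_e\}$.
\item Add a new cell $\{x_s\}$ at the right end.
\item Number the cells $0,1,\ldots$ from the left. If there is an $i$ such that cell $i$ does not have size $w_i$, take the least one and insert, just before cell $i$, a cell of $w_i$ new \textit{padding} elements. Renumber and repeat until there is no such $i$.
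\end{enumerate}
Step (3) halts. Indeed, it treats the finitely many existing cells from left to right, pushing each along until it reaches an index $i$ at which $w_i$ is its size, and there are arbitrarily large such $i$.

\medskip
\noindent\textbf{Verification}: The union $\cA = \bigcup_s \cA_s$ is a computable linear order. Fix $e$, and go to a stage by which $x_e$ has appeared and the approximation to $D$ has settled on $0,\ldots,e$. From then on, steps (1) and (2) act only to the right of the cell of $x_e$. The cells up to and including this one already have the correct sizes, so the same is true of step (3). These cells therefore form a permanent initial segment. Every element lies to the left of some $x_e$, so $\cA \cong {(\omega,<)}$. The permanent cells have sizes $w_0,w_1,\ldots$, and hence are the blocks of $\cA$.

Now $e \in D$ if and only if $f^{\cA}(x_e) \neq x_e$, so $D \leq_T f^{\cA}$. Conversely, $D$ enumerates the blocks by running the construction. They are the padding cells, the sets $\{x_e,y_e\}$ for $e \in D$, and, for $e \notin D$, the sets $\{x_e\}$ and (if $y_e$ ever appears) $\{y_e\}$. So $f^{\cA} \equiv_T D$.
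\end{proof}

\subsection{Containing no 1-generic degree}

\begin{theorem}\label{thm:generic}
Suppose that the ordered pairs $(w_i,w_{i+1})$, for $i \in \omega$, are all distinct. Then the degree spectrum of $f = f_w$ does not contain the degree of any $1$-generic set.
\end{theorem}

The first case of the proof is an instance of a familiar idea, recovering the isomorphism from patterns that occur only once; compare \cite{BKW}, \cite{BK}, and \cite[Theorem 3.3]{DHT}.

\begin{proof}
Suppose that $\cA$ is a computable copy of ${(\omega,<)}$ and that $f^{\cA} \equiv_T G$ with $G$ $1$-generic. The set of blocks of $\cA$ is c.e.\ in $G$, and it is contained in the co-c.e.\ set of intervals of $\cA$. By Lemma \ref{lem:generic}(2), there is a c.e.\ set $E$ of intervals which has every block as a member. We show that $f^{\cA}$ has c.e.\ degree, contradicting Lemma \ref{lem:generic}(3).

\medskip
\noindent\textit{Case 1: Infinitely many members of $E$ meet more than one block.} Using $f^{\cA}$, list these members. For each such $I$, find the last two blocks that it meets. They are consecutive blocks, because $I$ is an interval. Their sizes are $(w_i,w_{i+1})$ for exactly one $i$, which we can find. The first element $a$ of the later block then has $\pi(a) = w_0 + \cdots + w_i$.

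A finite initial segment of $\cA$ contains only finitely many intervals, so in this way we learn $\pi(a)$ for elements $a$ arbitrarily far to the right. Given any $b$, wait for such an $a$ to the right of $b$, search until all $\pi(a)$ predecessors of $a$ have been found, and read off $\pi(b)$. Thus $f^{\cA} \equiv_T \pi$, which has c.e.\ degree.

\medskip
\noindent\textit{Case 2: Only finitely many members of $E$ meet more than one block.} Discard these, and let $I_0,I_1,\ldots$ be a computable enumeration of the rest. Each $I_n$ is contained in a block, and each block is some $I_m$. So $I_n$ fails to be a block exactly when $n$ belongs to the c.e.\ set
\[ W = \{ n : I_n \subsetneq I_m \text{ for some } m \}. \]
Since $f^{\cA}$ decides which finite sets are blocks, $W \leq_T f^{\cA}$. Since $W$ enumerates the blocks, as the $I_n$ with $n \notin W$, we also have $f^{\cA} \leq_T W$. Again $f^{\cA}$ has c.e.\ degree.
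\end{proof}

\subsection{The example}

\begin{theorem}[Damaj and Harrison-Trainor]\label{thm:main}
There is a computable block function $f$ on ${(\omega,<)}$ whose degree spectrum, relative to every oracle, strictly contains the c.e.\ degrees and is strictly contained in the $\Delta^0_2$ degrees.
\end{theorem}

\begin{proof}
Let $t_1,t_2,\ldots$ be the sequence $1,\ 1,2,\ 1,2,3,\ \ldots$, and let $f = f_w$ for
\[ w = (1,t_1,2,t_2,3,t_3,\ldots). \]
Every positive integer occurs infinitely often in $w$. The pairs of consecutive terms are $(n,t_n)$ and $(t_n,n+1)$ for $n \geq 1$. As $t_n \leq n$, a pair is of the second kind exactly when it is strictly increasing, and within each kind the pair determines $n$. So no pair is repeated.

Recall that we are working relative to an arbitrary oracle $X$. By Theorem \ref{thm:dce}, the spectrum of $f$ contains all d.c.e.\ degrees. These include all c.e.\ degrees and, by Theorem \ref{thm:cooper}, a degree which is not c.e. Every degree in the spectrum is $\Delta^0_2$, and by Theorem \ref{thm:generic} the degree of the $\Delta^0_2$ set $G$ from Lemma \ref{lem:generic}(1) is not among them.
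\end{proof}

The coding sequences of \cite{DHT} also yield a criterion for general block functions and results about the $\alpha$-c.e.\ degrees, which we have not reproved. On the other hand, the proof above exhibits a familiar class of degrees, all of which are omitted by $f$. A $1$-generic set computes no noncomputable c.e.\ set, and one may ask whether this weaker property is already enough.

\begin{question}
Does every nonzero degree in the spectrum of $f$ bound a nonzero c.e.\ degree?
\end{question}

\end{document}
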